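\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\cU}{{\cal U}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp Asymptotics for the Ionization of Atoms\\ by Intense Laser Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An atom with $N$ electrons is exposed to a laser pulse of fixed shape and large amplitude $\lambda$, in the dipole approximation. Of the pulse we assume only that it has finite energy and transfers a non-zero momentum. The probability that some electron lies outside a given cone around the classical direction of ejection is shown to be $\lambda^{-4}\Sigma(t)+o(\lambda^{-4})$, uniformly in time. Here $\Sigma$ is an explicit sum of Rutherford cross sections over the returns of the classical electron to the nucleus. If there are no returns, the probability is $O(\lambda^{-5})$, and this exponent is optimal in our class of initial states. For a bound state of hydrogen and a smooth pulse that never brings the electron back, it decays faster than any power of $\lambda$.
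\end{abstract}

\section{Physical Background and Preliminary Considerations}

In the experiments of Eckle et al.\ \cite{E}, helium atoms are ionized by a short, intense infrared pulse, and the direction in which the electrons leave is determined. Motivated by these data, Fr\"ohlich, Pizzo and Schlein \cite{FPS} studied hydrogen in a pulse of fixed shape whose amplitude $\lambda$ tends to infinity. They proved that the electron is ejected into an arbitrarily narrow cone, with an error that is uniform in time. For the Coulomb potential (their Theorem 3.4) the error is of order $\kappa_\lambda+\lambda^{-1/7}$, where $\kappa_\lambda\to0$ at a rate depending on the pulse. Their argument gives the square of this quantity for the probability of missing the cone. Their hypotheses forbid a classical electron, released at rest, ever to come back to the nucleus.

Earlier, Fring, Kostrykin and Schrader \cite{FKS1,FKS2} had bounded the total ionization probability and shown that it tends to one; see \cite{KS} for atoms and molecules. The paper \cite{FKS2} allows finitely many returns, but gives no rate and does not consider the direction of ejection.

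Let $P_\lambda(t)$ be the probability that, at time $t$, at least one electron of an $N$-electron atom is outside the cone. We will prove the following.
\begin{itemize}
\item[i)] For every pulse of finite energy with non-zero momentum transfer, $\lambda^4P_\lambda(t)$ converges, uniformly in $t$, to an explicit function $\Sigma(t)$.
\item[ii)] Under the hypotheses of \cite{FPS}, and more generally if the classical electron never passes the nucleus with non-zero speed, $P_\lambda(t)=O(\lambda^{-5})$. The exponent cannot be improved for the initial states admitted in \cite{FPS}.
\item[iii)] If in addition to the hypotheses of \cite{FPS} the pulse is smooth and the initial state is a bound state of hydrogen, then $P_\lambda(t)=O(\lambda^{-\infty})$.
\end{itemize}

The exponents have a simple origin. To leave the cone, an electron needs an extra momentum of order $\lambda$. The Coulomb cusp of the initial state contains such momenta with probability $\lambda^{-5}$. An electron driven back through the nucleus at speed $\lambda$ acquires them with the Rutherford cross section, which is of order $Z^2\lambda^{-4}$. This rescattering mechanism is well known in strong-field physics \cite{Co}. The factorization of the yield into a returning wave packet and an elastic cross section was proposed and tested numerically in \cite{MLCL,CLML}. Statement i) proves a formula of this kind in the limit $\lambda\to\infty$; we know of no earlier proof.

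Next, we outline the method. We work in the Kramers--Henneberger frame, where the nucleus moves along a prescribed path. We do not compare the full evolution with the free one, as is done in \cite{FKS1,FPS}. We estimate only the part of the wave function outside a large ball in phase space. The endpoint Strichartz inequality \cite{KT} controls this part for every path of the nucleus; the use of Strichartz estimates for moving and many-body singularities goes back to Yajima \cite{Y1,Y2}. While the nucleus is slow it cannot transfer a large momentum, and a normal form, in the spirit of \cite{Sh}, removes its effect. While it is fast, it meets the electrons only during short collisions, whose effect can be computed. For large times we use a maximal velocity bound (compare \cite{APSS}) in place of Dollard's modified dynamics.

Our results concern the non-relativistic dipole model, whose physical limitations are discussed in \cite{FPS}. Pulses without momentum transfer produce no drift and are not treated. For bound states not covered by iii), we do not claim that the bound in ii) is attained.

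\section{Description of the Model}

Let $d=3N$ and $Z>0$. On $L^2(\bR^d)$ we consider
\[
H(t)=\sum_{j=1}^N\Big[(p_j-A(t))^2-\frac Z{|x_j|}\Big]+W,\qquad W=\sum_{i<j}\frac1{|x_i-x_j|},
\]
with propagator $\cU(t,s)$. Spin and statistics play no role in the estimates.

\subsection{The pulse}

The electric field is $(\lambda/T)f(t/T)$, where $f:\bR\to\bR^3$ is supported in $[0,1]$. Let $F(s)=\int_0^sf$ and $G(s)=\int_0^sF$. Then $A(t)=\lambda F(t/T)$. We set
\[
g(t)=2T\,G(t/T),\qquad a(t)=2\int_0^tA(s)\,\rd s=\lambda g(t).
\]
A free classical electron that starts at rest at the origin is at $-a(t)$ at time $t$.

\medskip
{\it Assumptions on the pulse.} We require
\begin{equation}\label{pulse}
f\in L^2,\qquad F(1)\ne0 .
\end{equation}
Then $g$ is affine and non-constant on $[T,\infty)$. Fix any $t_0\ge T$ such that $g\neq0$ on $[t_0,\infty)$. There are $t_-\in(0,t_0)$ and $c_0>0$ with
\begin{equation}\label{far}
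|g(t)|\ge c_0t\qquad\text{for } t\ge t_- .
\end{equation}
The set of \emph{returns} is $\cR=\{s>0: g(s)=0,\ g'(s)\ne0\}$. It may be infinite. For each $c>0$, the returns with $|g'(s)|\ge c$ form a compact discrete set, so there are finitely many of them. The hypotheses of \cite{FPS} force $g(t)\ne0$ for all $t>0$. In that case $\cR=\emptyset$ and one may take $t_0=T$.

\subsection{The potential}

The function $u(t,x)=e^{iN\int_0^tA^2}(\cU(t,0)\psi)(x_1-a(t),\dots,x_N-a(t))$ solves
\begin{equation}\label{KH}
i\partial_tu=(p^2+V(t))u,\qquad V=\sum_\alpha V_\alpha,\qquad V_\alpha=\frac{z_\alpha}{|y_\alpha|},\qquad y_\alpha=\pi_\alpha x-a_\alpha(t).
\end{equation}
The index $\alpha$ runs over electrons $j$ and pairs $ij$, with
\[
\pi_jx=x_j,\quad a_j=a,\quad z_j=-Z;\qquad \pi_{ij}x=(x_i-x_j)/\sqrt2,\quad a_{ij}=0,\quad z_{ij}=1/\sqrt2 .
\]
We denote the propagator of (\ref{KH}) by $U(t,s)$.

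\subsection{The initial wave function}

We assume that $\|\psi\|=1$ and that
\begin{equation}\label{psi}
\|\one(|x|>K)\psi\|+\|\one(|p|>K)\psi\|\le CK^{-5/2}\qquad\text{for }K\ge1 .
\end{equation}
This holds for the states considered in \cite{FPS}, which decay exponentially and satisfy $|\widehat\psi(p)|\le C\langle p\rangle^{-4}$. It also holds for every exponentially decaying eigenfunction of the atom; see the remark after Lemma \ref{apriori}.

Let $u_*$ be the solution of
\[
i\partial_tu_*=\Big(p^2+W-\one(g(t)=0)\sum_jZ/|x_j|\Big)u_*,\qquad u_*(0)=\psi .
\]
If $g\ne0$ almost everywhere, then $u_*(t)=e^{-it(p^2+W)}\psi$. For $s\in\cR$ we define the column density met by the nucleus,
\[
n(s)=\sum_jn_j(s),\qquad n_j(s)=\int_\bR\rd r\,\|u_*(s)\|^2_{L^2(x_j=re)},\qquad e=\frac{g'(s)}{|g'(s)|}.
\]
These traces exist because $u_*(s)\in H^{5/4}$, by Lemma \ref{apriori}.

\subsection{The observable}

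For $0<\theta<\pi/2$, let $\cC(t)\subset\bR^3$ be the closed cone with vertex $0$, axis $-g(t)$ and half-angle $\theta$. (In the theorems of \cite{FPS} the axis is written with the opposite sign; ours agrees with the abstract of that paper.) For $\delta\ge0$ we set
\[
\chi_{\delta,\theta}(t)=\prod_j\one(|x_j|\ge\delta t)\,\one(x_j\in\cC(t)),\qquad P_\lambda(t)=1-\|\chi_{\delta,\theta}(t)\,\cU(t,0)\psi\|^2 .
\]
An elastic collision at time $s\in\cR$ gives an electron at rest the momentum $\lambda\xi_s(\omega)$, where
\[
\xi_s(\omega)=\tfrac12\big(g'(s)+|g'(s)|\,\omega\big),\qquad\omega\in S^2 .
\]
The total Rutherford yield outside the cone is therefore described by
\begin{equation}\label{Sigma}
\Sigma(t)=\sum_{s\in\cR}n(s)\int_{S^2}\frac{Z^2\,\rd\omega}{|\xi_s(\omega)|^4}\;\one\big(2(t-s)\xi_s(\omega)-g(t)\notin\cC(t)\big).
\end{equation}
For $t\ge t_0$ the indicator vanishes when $2|\xi_s(\omega)|\le c_0\sin\theta$. Hence finitely many terms contribute, and $\Sigma$ is bounded.

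\section{Results and Proofs}

\subsection{General pulses}

\begin{theorem}\label{main}
Assume (\ref{pulse}) and (\ref{psi}).
\begin{itemize}
\item[(a)] There is $C$ such that, for all $\lambda\ge1$, $0<\theta<\pi/2$ and $0\le\delta<c_0\lambda$,
\[
\sup_{t\ge t_0}P_\lambda(t)\le C\big[(\lambda\theta)^{-3}+(c_0\lambda-\delta)^{-3}\big].
\]
\item[(b)] For fixed $\delta$ and $\theta$,
\[
\lim_{\lambda\to\infty}\ \sup_{t\ge t_0}\big|\lambda^4P_\lambda(t)-\Sigma(t)\big|=0 .
\]
\item[(c)] If $\cR=\emptyset$, then $\sup_{t\ge t_0}P_\lambda(t)=O(\lambda^{-5})$, for fixed $\delta$ and $\theta$.
\item[(d)] For every pulse and every $\delta,\theta$, some $\psi$ obeying (\ref{psi}) has $\limsup_{\lambda\to\infty}\lambda^5P_\lambda(t_0)>0$. For $N=1$, it can be chosen to satisfy the assumptions of \cite{FPS}.
\end{itemize}
\end{theorem}

{\it Example.} Let $|e|=1$, and let $f=e$ on $[0,1/4]$ and $f=-e$ on $(1/4,1]$. There is exactly one return, $s=T(1/2+1/\sqrt8)$, and $u_*$ does not depend on $e$. The integral of $n(s)$ over $e\in S^2$ equals $2\sum_j\||x_j|^{-1}u_*(s)\|^2>0$. Thus, for every $\psi$, there is a polarization for which $\inf_{t\ge T}\Sigma(t)>0$ when $\theta$ is small. So the order $\lambda^{-4}$ is attained for every initial state.

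\medskip
{\it Notation.} Let $I=[0,t_0]$. We write $\|\cdot\|$ for the norm of $L^2(\bR^d)$ and $\|\cdot\|_2$ for that of $L^2(I;L^2(\bR^d))$. Constants never depend on $\lambda$ or on the scale $K$, except that they may depend on $\eps$ once we put $K=\eps\lambda$. A quantity is \emph{negligible} if it is $O(K^{-\infty})$. A function has \emph{momenta at most $L$} if its Fourier transform is supported in $|p|\le L$.

We use two published estimates. The first is the endpoint Strichartz inequality in Lorentz spaces \cite[Theorem 10.1]{KT}:
\[
\|e^{-itp^2}\phi\|_{L^2(\bR;L^{6,2}(\bR^3))}\le C\|\phi\|_{L^2(\bR^3)} .
\]
Since $|y|^{-1}\in L^{3,\infty}(\bR^3)$, H\"older's inequality and an orthonormal expansion in the remaining variables give
\begin{equation}\label{KT}
\|e^{-itp^2}\phi\|_S\le C\|\phi\|,\qquad\text{where}\quad\|v\|_S:=\sup_{\alpha,b}\big\||\pi_\alpha x-b(t)|^{-1}v\big\|_2 .
\end{equation}
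The supremum is over \emph{all} measurable paths $b:I\to\bR^3$. The second is the lemma of Christ and Kiselev \cite{CK}: if an operator-valued kernel $k(t,s)$ defines a bounded map from $L^r_s$ to $L^2_t$, with $r<2$, then so does $\one(s<t)k(t,s)$, with at most $C_r$ times the norm.

To transfer estimates from free to interacting solutions, we set
\[
\|v\|_X=\sup_M\Big(\int_I\|M(t)v(t)\|^2\,\rd t\Big)^{1/2}.
\]
Here $M$ runs over the bounded measurable families of operators from $L^2(\bR^d)$ into a Hilbert space such that $\int_I\|M(t)e^{-itp^2}\phi\|^2\rd t\le\|\phi\|^2$ for all $\phi$. Then $\|v\|_S\le C\|v\|_X$, and $\sup_t\|v(t)\|\le\|v\|_X$ for continuous $v$. Also $\|e^{-itp^2}Re^{itp^2}v\|_X\le\|R\|\,\|v\|_X$ for a bounded operator $R$. By Minkowski's inequality, for any interval $J\subset I$ and $s\in J$,
\begin{equation}\label{mink}
\|\one_Jv\|_X\le\|v(s)\|+\int_J\|(i\partial_t-p^2)v\|\,\rd t .
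\end{equation}

The next three lemmas hold for arbitrary measurable paths $a_\alpha$ and bounded, measurable, real $z_\alpha(t)$, with constants independent of the paths. In particular, they apply to $u_*$. For $K\ge1$ we write
\[
\cD h(t)=\int_0^tU(t,s)h(s)\,\rd s,\qquad[h]_K=\sup_{t\in I}\|\cD h(t)\|+K^{-1/4}\|\cD h\|_X .
\]

\begin{lemma}\label{prop}
Equation (\ref{KH}) has a unitary propagator, with $\|U(\cdot,s)\phi\|_X\le C\|\phi\|$. For every $\alpha$ and every measurable path $b$,
\begin{equation}\label{source}
[h]_K\le C\int_I\|h\|\,\rd t,\qquad[h]_K\le C\big\|(|\pi_\alpha x-b|+K^{-1})h\big\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_J\|Vv\|\rd t\le C|J|^{1/2}\|\one_Jv\|_X$. By (\ref{mink}), Duhamel's equation is solved by a contraction on intervals of a fixed length. The norm is conserved because $V$ is real and $Vv\in L^2(I;L^2)$. This gives the propagator, and Minkowski's inequality gives the first bound in (\ref{source}).

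Write $y=\pi_\alpha x-b$. By duality,
\begin{equation}\label{dual}
\Big\|\int_IU(t,s)h(s)\,\rd s\Big\|\le C\||y|h\|_2 ,
\end{equation}
and the same holds for the free propagator. This bounds $\sup_t\|\cD h\|$. Next, $\||y|^{-3/4}v\|\le\||y|^{-1}v\|^{3/4}\|v\|^{1/4}$, so $|y|^{-3/4}U(\cdot,0)$ maps $L^2$ into $L^{8/3}(I;L^2)$. By duality and the Christ--Kiselev lemma with $r=8/5$, we get $\|\cD h\|_X\le C\||y|^{3/4}h\|_2$. Finally, $|y|^{3/4}\le K^{1/4}(|y|+K^{-1})$.
\end{proof}

For $\vt(x,p)=\int\widehat\vt(\xi,\eta)e^{i\eta\cdot p+i\xi\cdot x}\rd\xi\,\rd\eta$ in $C_0^\infty(\bR^{2d})$, we define
\begin{equation}\label{op}
\vt_K(t)=\int\widehat\vt(\xi,\eta)\,e^{i\eta\cdot p/K}e^{i\xi\cdot(x-2tp)/K}\,\rd\xi\,\rd\eta .
\end{equation}
Thus $\vt_K(t)=e^{-itp^2}\vt_K(0)e^{itp^2}$ commutes with $i\partial_t-p^2$. We use the standard semiclassical calculus, with small parameter $K^{-2}$ \cite[Chapter 4]{Zw}. These operators are uniformly bounded, their symbols multiply up to errors $O(K^{-2})$, and products are negligible if the symbols have disjoint supports. For $t\in I$, the ranges of $\vt_K(t)$ and of its adjoint are localized, up to errors negligible in $H^1$, in $K$ times any fixed neighborhood of $\{x+2tp:(x,p)\in\supp\vt\}$.

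\begin{lemma}\label{comm}
For $K\ge1$ and $0\le s\le t\le t_0$,
\begin{gather}
\|(|y_\alpha|+K^{-1})\vt_Kh\|\le C\|(|y_\alpha|+K^{-1})h\|,\qquad\big[\,[V,\vt_K]v\,\big]_K\le CK^{-1}\|v\|_S,\label{c1}\\
\|\vt_K(t)U(t,s)-U(t,s)\vt_K(s)\|\le CK^{-1}.\label{egorov}
\end{gather}
\end{lemma}

\begin{proof}
Each operator under the integral in (\ref{op}) is a translation by a vector of length at most $C(|\xi|+|\eta|)/K$, times a function of modulus one. This proves the first bound. For $y,\ell\in\bR^3$ with $|y|\le|y+\ell|$, we have $|y+\ell|\ge|\ell|/2$, and hence
\[
(|y|+K^{-1})\big||y|^{-1}-|y+\ell|^{-1}\big|\le\frac{(|y|+K^{-1})|\ell|}{|y||y+\ell|}\le\frac{|\ell|+2K^{-1}}{|y|}.
\]
On the complementary set the same holds with $y$ and $y+\ell$ exchanged. We apply (\ref{source}) to the two pieces separately and integrate against $|\widehat\vt|$. This proves the second bound. Estimate (\ref{egorov}) follows from it by Duhamel's formula.
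\end{proof}

Let $\chi$ denote a smooth radial cutoff, in any dimension, with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We split the solution by setting
\[
\Theta_K(t)=e^{-itp^2}\chi(p/K)\chi(x/K)e^{itp^2},\qquad v_K=\Theta_Ku,\qquad w_K=u-v_K .
\]
Put $\kappa=1/(10+10t_0)$ and $K'=\kappa K/20$. We also split $V_\alpha=V_\alpha^<+V_\alpha^>$, where
\[
V_\alpha^>=z_\alpha\int_{\bR^3}\frac{1-\chi(q/\kappa K)}{2\pi^2q^2}\,e^{iq\cdot y_\alpha}\rd q .
\]
Then $|V^>_\alpha|\le C_n|y_\alpha|^{-1}\langle Ky_\alpha\rangle^{-n}$ for all $n$. With the trace norm $|v|_\alpha=\sup_y\|v\|_{L^2(\pi_\alpha x=y)}$, it follows that
\begin{equation}\label{high}
K^{-1}\|V^>_\alpha v\|+\|(|y_\alpha|+K^{-1})V_\alpha^>v\|\le CK^{-3/2}|v|_\alpha .
\end{equation}
If $v$ has momenta at most $L$, then
\begin{equation}\label{bern}
|v|_\alpha\le CL^{3/2}\|v\|,\qquad|pv|_\alpha\le CL|v|_\alpha,\qquad\big\||v|_\alpha\big\|_{L^2(I)}\le CL^{1/2}\|v\|_S .
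\end{equation}
The first two are Bernstein's inequalities. For the third, write $v=\chi(\pi_\alpha p/L)v$. The Cauchy--Schwarz inequality gives $\|v\|_{L^2(\pi_\alpha x=b)}\le CL^{1/2}\||\pi_\alpha x-b|^{-1}v\|$, and we choose $b(t)$ to nearly maximize the left side.

\begin{lemma}\label{apriori}
Assume (\ref{psi}). For $K\ge1$,
\begin{gather}
\sup_{t\in I}\|w_K(t)\|\le CK^{-3/2},\qquad\|w_K\|_X\le CK^{-5/4},\label{ap1}\\
\big\||v_K|_\alpha\big\|_{L^2(I)}\le C,\qquad\big\||\Theta_KVu|_\alpha\big\|_{L^2(I)}\le CK .\label{ap2}
\end{gather}
In particular, $u(t)$ is bounded in $H^{5/4}$ and $\|p^2v_K(t)\|\le CK^{1/2}$.
\end{lemma}

\begin{proof}
For $|q|\le2\kappa K$, multiplication by $e^{iq\cdot\pi_\alpha x}$ shifts $x-2tp$ and $p$ by at most $2K/5$. So $(1-\Theta_K)e^{iq\cdot\pi_\alpha x}\Theta_{K'}$ is negligible, and hence so is $(1-\Theta_K)V^<\Theta_{K'}$. Now $(i\partial_t-p^2-V)w_K=[V,\Theta_K]u$. Inserting $u=v_{K'}+w_{K'}$, we obtain
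\begin{equation}\label{weq}
(i\partial_t-p^2-V)w_K=(1-\Theta_K)V^>v_{K'}+[V,\Theta_K]w_{K'}+r_K,
\end{equation}
with $\|r_K\|_2$ negligible. Let $m(K)=\|w_K\|_X$ and $\tau(K)=\sum_\alpha\||v_K|_\alpha\|_{L^2(I)}$. By (\ref{psi}), (\ref{source}), (\ref{c1}) and (\ref{high}),
\begin{equation}\label{rec}
\sup_t\|w_K\|+K^{-1/4}m(K)\le C\big(K^{-5/2}+K^{-3/2}\tau(K')+K^{-1}m(K')\big).
\end{equation}
The function $v_{2L}-v_L=w_L-w_{2L}$ has momenta at most $4L$. Telescoping and (\ref{bern}) give
\[
\tau(K)\le C+C\sum_LL^{1/2}m(L),
\]
where $L$ runs over the numbers $2^{-j}K\ge1/2$, $j\ge0$. We start from $m\le C$, which gives $\tau(K)\le CK^{1/2}$. Then (\ref{rec}) yields $m(K)\le CK^{-3/4}$, and hence $\tau\le C$. A second use of (\ref{rec}) proves (\ref{ap1}).

Finally, $\|(1-\Theta_K)Vu\|_2\le\|V^>v_{K'}\|_2+\|Vw_{K'}\|_2+O(K^{-\infty})\le CK^{-1/2}$. Telescoping with the first bound in (\ref{bern}) proves the second half of (\ref{ap2}). The last two assertions follow by telescoping from (\ref{ap1}).
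\end{proof}

{\it Remark.} An eigenfunction $\psi$ of the atom lies in $H^2$, so $|\chi(p/K')\psi|_\alpha\le C$. By (\ref{high}) and Hardy's inequality,
\[
\|\one(|p|>K)V(0)\psi\|\le\|V^>\chi(p/K')\psi\|+\|V(1-\chi(p/K'))\psi\|\le CK^{-1/2}.
\]
The eigenvalue equation then gives the momentum bound in (\ref{psi}).

\medskip
We now return to the path $a=\lambda g$. The next lemma removes the pair potentials from the source in (\ref{weq}), and also the nucleus at the times when it is slow.

\begin{lemma}\label{nf}
Fix $\eps>0$, let $K=\eps\lambda$, and set
\[
h_K=\sigma(t)\,(1-\Theta_K)\sum_jV_j^>v_{K'},\qquad\sigma(t)=1-\chi(a'(t)/K').
\]
Then $w_K=-i\cD h_K-c_K+e_K$, where
\begin{gather*}
\|c_K(t)\|\le CK^{-5/2}\sum_\alpha|v_{K'}(t)|_\alpha,\qquad\|c_K\|_S\le CK^{-3/2},\\
\sup_t\|e_K\|+K^{-1/4}\|e_K\|_X\le C\big(K^{-5/2}+K^{-1}\|w_{K'}\|_S\big).
\end{gather*}
\end{lemma}

\begin{proof}
Define $B_\alpha(t)=z_\alpha\int\rd q\,e^{iq\cdot y_\alpha}\beta(q,\pi_\alpha p,a_\alpha'(t))$, with
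\[
\beta(q,l,\nu)=\frac{1-\chi(q/\kappa K)}{2\pi^2q^2}\;\frac{\chi(l/2K')\,\chi(\nu/K')}{q^2+q\cdot(2l-\nu)} .
\]
On the support of $\beta$ we have $|q|\ge20K'$ and $|2l-\nu|\le10K'$, so the last denominator is at least $q^2/2$. Thus $\beta=K^{-4}\beta_1(q/K,l/K,\nu/K)$, where $\beta_1$ is smooth and compactly supported in $(l,\nu)$, and all its derivatives are $O(\langle q\rangle^{-4})$. Taking Fourier transforms in $q$ and $l$, we find
\[
B_\alpha v(x)=K^{-1}\int_{\bR^3}\rd\eta\;k(Ky_\alpha,\eta,a'_\alpha/K)\,v(x+\pi_\alpha^T\eta/K).
\]
By Plancherel's theorem, $\langle y\rangle k$, $\nabla_yk$ and $\nabla_\nu k$ have $L^2_y$-norms at most $C\langle\eta\rangle^{-4}$. Let $B'_\alpha$ be the part of $\partial_tB_\alpha$ that comes from differentiating $a'_\alpha$. For $v$ with momenta at most $2K'$, we obtain
\begin{equation}\label{B}
\|\langle Ky_\alpha\rangle B_\alpha v\|+K^{-1}\|pB_\alpha v\|\le CK^{-5/2}|v|_\alpha,\qquad\|B'_\alpha v\|\le CK^{-7/2}|a''|\,|v|_\alpha .
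\end{equation}
Commuting $i\partial_t-p^2$ through $e^{iq\cdot y_\alpha}$ produces the factor $-q^2-q\cdot(2\pi_\alpha p-a'_\alpha)$. Therefore
\[
(i\partial_t-p^2)B_\alpha v_{K'}=-\chi(a'_\alpha/K')V_\alpha^>v_{K'}+iB'_\alpha v_{K'}+B_\alpha\Theta_{K'}Vu .
\]
Put $c_K=(1-\Theta_K)\sum_\alpha B_\alpha v_{K'}$. Its bounds follow from (\ref{B}), (\ref{ap2}) and Hardy's inequality. By (\ref{weq}),
\[
(i\partial_t-p^2-V)(w_K+c_K)=h_K+(1-\Theta_K)\sum_\alpha\big(iB_\alpha'v_{K'}+B_\alpha\Theta_{K'}Vu\big)-Vc_K+[V,\Theta_K]w_{K'}+r_K .
\]
We bound the terms after $h_K$ with (\ref{source}), (\ref{c1}) and (\ref{ap2}):
\begin{gather*}
\int_I\|B'_\alpha v_{K'}\|\rd t\le CK^{-7/2}\|a''\|_{L^2}\le CK^{-5/2},\qquad\|(|y_\alpha|+K^{-1})B_\alpha\Theta_{K'}Vu\|_2\le CK^{-7/2}K,\\
[Vc_K]_K\le C(\|c_K\|_2+K^{-1}\|c_K\|_S)\le CK^{-5/2}.
\end{gather*}
The commutator contributes $CK^{-1}\|w_{K'}\|_S$. At $t=0$, telescoping and (\ref{psi}) give $|\Theta_{K'}\psi|_\alpha\le C$. Hence $\|w_K(0)+c_K(0)\|\le CK^{-5/2}$, and the lemma follows.
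\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The inner part, and (a).} Let $1\le K\le c\lambda$, with $c$ small. By (\ref{ap2}), there is a time $t_1\in[t_-,t_0]$, depending on $K$ and $\lambda$, at which $|v_K|_\alpha+|v_{K'}|_\alpha\le C$ for all $\alpha$. Let $\phi=v_K(t_1)$. It is negligible outside $|x|\le(4t_1+3)K$.

We also need its energy distribution. Let $H_0=p^2+W$ and $Q=\one(H_0>32K^2)$, and let $\nu$ be the norm of $Q\one(|p|\le4K)$. Writing $Q=H_0^{-1}Q(p^2+W)$ and using Hardy's inequality, we get $32K^2\nu\le16K^2\nu+CK$. Hence
\begin{equation}\label{Q}
\|Q\,\one(|p|\le4K)\|\le C/K .
\end{equation}
The same holds if some terms of $W$ are omitted. Both $p^2\phi$ and $W^<\phi$ have momenta at most $4K$. Moreover $\|p^2\phi\|\le CK^{1/2}$, $\|W\phi\|\le C$ and $\|W^>\phi\|\le CK^{-1/2}$. Therefore
\[
\|Q\phi\|\le CK^{-3}\big(\|p^2\phi\|+\|W^<\phi\|\big)+CK^{-2}\|W^>\phi\|\le CK^{-5/2}.
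\]
Lemma \ref{long} below, applied at a fixed multiple of the scale $K$, now gives
\begin{equation}\label{inner}
\sup_{t\ge t_0}\|\one(|x|>C_2Kt)\,U(t,t_1)v_K(t_1)\|\le CK^{-5/2},
\end{equation}
with $C_2$ independent of $K$ and $\lambda$.

Let $\chi^\perp(t)$ be the function $1-\chi_{\delta,\theta}(t)$ evaluated at the points $x_j-a(t)$, so that $P_\lambda(t)=\|\chi^\perp(t)u(t)\|^2$. By (\ref{far}), it vanishes on $|x|\le C_2Kt$ if $C_2K\le\min(c_0\lambda\sin\theta,\,c_0\lambda-\delta)$. In that case
\begin{equation}\label{red}
P_\lambda(t)^{1/2}=\|\chi^\perp(t)U(t,t_1)w_K(t_1)\|+O(K^{-5/2}),\qquad\text{uniformly in }t\ge t_0 .
\end{equation}
Take $K$ to be a small multiple of $\min(\lambda\theta,c_0\lambda-\delta)$. Then (\ref{ap1}) proves (a); if this $K$ is less than $1$, the claim is trivial.

\medskip
{\it Times without collisions, and (c).} From now on $\delta,\theta$ are fixed and $K=\eps\lambda$. We take $\eps$ so small that (\ref{red}) holds for large $\lambda$ and $4\eps\le c_0\sin\theta$. The source $h_K$ vanishes outside the compact set
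\[
\cF=\{t\in I:|g'(t)|\ge\kappa\eps/20\},
\]
which does not depend on $\lambda$.

Suppose that $|g|\ge c>0$ on a set $I'\subset I$. Choose $K''=\eps''\lambda\le K'$ so small that $v_{K''}$ is negligible in $H^1$ on $|x|\ge c\lambda/2$. Since $V_j^>$ is negligible on $|x|\le c\lambda/2$ for $t\in I'$, the product $V_j^>v_{K''}$ is negligible there. We apply (\ref{high}) and (\ref{bern}) to $v_{K'}-v_{K''}=w_{K''}-w_{K'}$ and obtain
\begin{equation}\label{away}
\|\one_{I'}(|y_j|+K^{-1})V_j^>v_{K'}\|_2\le C\lambda^{-1}\big(\|\one_{I'}w_{K'}\|_S+\|\one_{I'}w_{K''}\|_S\big)+O(\lambda^{-\infty}).
\end{equation}
By (\ref{ap1}), the right side is $O(\lambda^{-9/4})$.

If $\cR=\emptyset$, we may take $I'=\cF$. Then $[h_K]_K\le C\lambda^{-9/4}$, and Lemma \ref{nf} gives
\[
\|w_K\|_S\le C(\lambda^{-3/2}+\lambda^{1/4}\lambda^{-9/4})\le C\lambda^{-3/2}.
\]
This holds for every $\eps>0$, so it can be inserted into (\ref{away}) and into Lemma \ref{nf}. The result is $\|w_K(t_1)\|\le C\lambda^{-5/2}$. With (\ref{red}), this proves (c).

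\medskip
{\it Proof of (b).} We say that a family $\phi_\lambda$ has \emph{profile} $\mu$ at time $s$ if
\[
\|\vt_\lambda(s)\phi_\lambda\|^2\to\int|\vt|^2\rd\mu
\]
for every $\vt$ that is the sum of a constant and a function in $C_0^\infty(\bR^{2d})$. The time $s\in I$ may depend on $\lambda$. By (\ref{egorov}), $U(t,s)\phi_\lambda$ then has the same profile at time $t$. By the symbol calculus, applying $\vt_\lambda(s)$ multiplies the profile by $|\vt|^2$, and profiles with disjoint compact supports add when the families are added.

Lemma \ref{nf} gives $w_K(t_1)=-i\cD h_K(t_1)+O(\lambda^{-9/4})$. Hence $w:=\lambda^2w_K(t_1)$ has the profile $\mu$ computed in Lemma \ref{prof} below. A point $z\in\supp\mu$ is labelled by a return $s$, an electron $j$ and a momentum $\xi=\xi_s(\omega)\ne0$. Its free trajectory is $X_z(t)=2(t-s)\pi_j^T\xi$.

Call $z$ \emph{good} if $\xi$ is not on the compact rectifiable curve $\{g(t)/(2t-2s):t_-\le t\le\infty\}$. Then $\mu$-almost every point is good. For good $z$, the Galilei transformation to the frame moving with $\lambda X_z(t)$ replaces $a_\alpha$ by $a_\alpha-\lambda\pi_\alpha X_z$. The pair potentials not involving $j$ are unchanged. All other centers stay at distance at least $c_1(z)\lambda t$ from the origin for $t\ge t_-$. Lemma \ref{long} and (\ref{Q}) therefore apply in this frame. They show that, if $\vt$ is supported within a distance $\eta\le\eta(z)$ of $z$, then
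\begin{equation}\label{tube}
\sup_{t\ge t_0}\big\|\one(|x-\lambda X_z(t)|>C_3\eta\lambda t)\,U(t,t_1)\vt_\lambda(t_1)\big\|\to0,
\end{equation}
where $C_3$ is independent of $z$ and $\eta$.

Given a small $\eta>0$, choose finitely many $\vt^i\ge0$, each supported within $\min(\eta,\eta(z_i))$ of a good point $z_i$, such that $\sum\vt^i\le1$ and $\int(1-\sum\vt^i)^2\rd\mu\le\eta$. For each $t$, consider the ball of radius $2C_3\eta$ around $(2(t-s)\xi-g(t))/t$, where $s,\xi$ are the labels of $z_i$. Call $i$ inner, outer or undecided according to whether this ball lies in $\cC(t)$, lies in its complement, or neither. On the region singled out by (\ref{tube}), the other electrons are well inside the cone. So, for large $\lambda$, we have $\chi^\perp=0$ there if $i$ is inner, and $\chi^\perp=1$ if $i$ is outer. Let $\vt^{\rm out}$ and $\vt^{\rm und}$ be the sums over the outer and the undecided indices. Then
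\[
\Big|\,\|\chi^\perp(t)U(t,t_1)w\|-\Big(\int(\vt^{\rm out})^2\rd\mu\Big)^{1/2}\Big|\le\Big(\int(\vt^{\rm und})^2\rd\mu\Big)^{1/2}+\eta^{1/2}+o(1).
\]
The $o(1)$ is uniform in $t$, because only finitely many sets of indices occur.

For each $t\in[t_0,\infty]$, the points $(2(t-s)\xi_s(\omega)-g(t))/t$ form a sphere, which meets $\partial\cC(t)$ in a null set. The $\mu$-measure of the points within $C\eta$ of $\partial\cC(t)$ is upper semicontinuous in $t$ and decreases to $0$ with $\eta$. By Dini's theorem it does so uniformly on $[t_0,\infty]$. Letting $\lambda\to\infty$ and then $\eta\to0$, we conclude from (\ref{red}) that, uniformly in $t\geq t_0$,
\[
\lambda^4P_\lambda(t)\to\mu\{z:2(t-s)\xi-g(t)\notin\cC(t)\}.
\]
On this set $|\xi|>2\eps$, so the weight $\varpi_s$ of Lemma \ref{prof} equals $1$. Returns outside $\cF$ do not contribute to (\ref{Sigma}). Hence the limit is $\Sigma(t)$.

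\medskip
{\it Proof of (d).} Take $0\ne\varphi\in C_0^\infty(\bR^d\setminus\{0\})$ and let $\varphi_\lambda(x)=\lambda^{d/2}\varphi(\lambda x)$. This family has profile $\delta_{x=0}\otimes|\widehat\varphi(p)|^2\rd p$ at time $0$, and $\widehat\varphi\ne0$ almost everywhere. Choose $\vt$ supported near a point $(0,p)$ with $2t_0p_1-g(t_0)\notin\cC(t_0)$. Then $\vt_\lambda(t_0)(1-\chi^\perp(t_0))$ is negligible. By (\ref{egorov}), $\|\chi^\perp(t_0)U(t_0,0)\varphi_\lambda\|\ge c>0$ for large $\lambda$.

Let $\lambda_1$ be large, $\lambda_{n+1}=\lambda_n^2$, and $\psi=\sum_n\pm\lambda_n^{-5/2}\varphi_{\lambda_n}$. By the parallelogram law, the signs can be chosen inductively so that the $n$-th partial sum $\psi_n$ satisfies $\|\chi^\perp(t_0)U(t_0,0)\psi_n\|\ge c\lambda_n^{-5/2}$ at $\lambda=\lambda_n$. Since $\|\psi-\psi_n\|=O(\lambda_n^{-5})$, the claim follows after normalization. Summing the series gives (\ref{psi}). For $N=1$ the terms have disjoint supports in a fixed ball, and $|\psi|+|\nabla\psi|+|x||\Delta\psi|\le C$ and $|\widehat\psi(p)|\le C\langle p\rangle^{-4}$. These are the assumptions of \cite{FPS}.
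\end{proof}

\begin{lemma}\label{long}
Let $H_0=p^2+W_0$, where $W_0$ is a sum of some of the terms of $W$. Suppose that $V(t)-W_0$ is a sum of terms $z_\alpha/|y_\alpha|$ with $|a_\alpha(t)|\ge c_1\lambda t$ for $t\ge t_-$. There is $C_1$, independent of $c_1$, such that for $1\le K\le c_1\lambda/C_1$, $t_1\in[t_-,t_0]$ and $\|\phi\|\le1$,
\[
\sup_{t\ge t_1}\|\one(|x|>C_1Kt)U(t,t_1)\phi\|\le C\big(\|\one(|x|>Kt_1)\phi\|+\|\one(H_0>K^2)\phi\|+K^{-n}\big)
\]
holds with $n=3$. If $W_0=0$, it holds for every $n$, with $C_1$ and $C$ depending on $n$.
\end{lemma}

\begin{proof}
Since $W_0\ge0$, the local energy inequality for the wave equation shows that $\cos(s\sqrt{H_0})$ moves supports by at most $|s|$. Let $\gamma\in C_0^\infty(\bR)$. As in \cite{CGT}, we write $\Gamma=\gamma(H_0/K^2)$ as an integral of $\cos(s\sqrt{H_0}/K)$ against a Schwartz function of $s$. For cubes $\Box,\Box'$ of side $1/K$, this gives
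\begin{equation}\label{cubes}
\|\one_\Box\Gamma\one_{\Box'}\|\le C_k\big(1+K\operatorname{dist}(\Box,\Box')\big)^{-k}\qquad\text{for all }k .
\end{equation}
For a real function $\rho$, the norm of $\one_\Box[\Gamma,\rho]\one_{\Box'}$ is at most $2\|\one_\Box\Gamma\one_{\Box'}\|$ times the oscillation of $\rho$ on $\Box\cup\Box'$. By Schur's test, $\|[\Gamma,\rho]\|\le CK^{-1}\|\nabla\rho\|_\infty$.

Let $\Phi(-\infty)=0$, with $\Phi'(r)=\langle r\rangle^{-2}$ for $r\le0$ and $\Phi'(r)=\langle r\rangle^{2n+2}$ for $r\ge0$. The ratio $\Phi'(r)/\Phi'(r')$ is bounded by a polynomial in $|r-r'|$. The same Schur test therefore gives, uniformly in $R$,
\begin{equation}\label{LR}
|\langle v,[\Gamma,\Phi(|x|-R)]v\rangle|\le CK^{-1}\langle v,\Phi'(|x|-R)v\rangle .
\end{equation}

Let $\wt V(t)$ be obtained from $V(t)-W_0$ by smoothing each singularity, at scale $c_1\lambda t$, inside the ball $|y_\alpha|\le c_1\lambda t/2$. Then $\wt V=V-W_0$ for $|x|\le c_1\lambda t/2$, and $|\partial^k\wt V|\le C_k(Kt)^{-1-k}$. Choose $\gamma$ supported in $[-1,2]$ with $0\le\gamma\le1$ and $\gamma=1$ on $[0,1]$. Choose a real $\gamma_1\in C_0^\infty$ with $\gamma_1(E)=E$ on $[0,2]$. Let $\wt u$ solve
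\[
i\partial_t\wt u=\big(K^2\gamma_1(H_0/K^2)+\wt V\big)\wt u,\qquad\wt u(t_1)=\one(|x|\le Kt_1)\phi .
\]
By (\ref{LR}), $\langle\wt u,\Phi(|x|-C'Kt)\wt u\rangle$ is non-increasing if $C'\geq 1$ is large enough. Initially it is at most $\Phi(0)$. Thus $\|\one(|x|>2C'Kt)\wt u\|\le C(Kt)^{-n-1}$. By (\ref{cubes}), $v=\Gamma\wt u$ and $K^{-2}H_0v$ obey the same bound on $|x|>3C'Kt$. We set $C_1=8C'$.

The function $v$ is an approximate solution:
\[
(i\partial_t-p^2-V)v=[\Gamma,\wt V]\wt u-(V-W_0-\wt V)v .
\]
The first term has norm at most $CK^{-3}t^{-2}$. For the second, let $\rho$ be a cutoff that vanishes on $|x|\le3C'Kt$ and equals $1$ on $|x|\ge4C'Kt$. By Hardy's inequality, the term is bounded by $C\|p\rho v\|$, and
\[
\|p\rho v\|^2\le\operatorname{Re}\langle\rho^2v,H_0v\rangle+\||\nabla\rho|v\|^2\le CK^2(Kt)^{-2n-2}.
\]
Both terms are integrable in $t$. Also, $\|v(t_1)-\phi\|$ is at most the sum of the two tails of $\phi$ in the statement. Duhamel's formula proves the lemma for $n=3$.

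Now let $W_0=0$. Take a chain of cutoffs $\Gamma^{(0)}=\Gamma,\Gamma^{(1)},\dots,\Gamma^{(n)}$ as above, each equal to $1$ near the support of the next. The bounds on the derivatives of $\wt V$ give $\|[\Gamma^{(k)},\wt V]\Gamma^{(k+1)}\|=O((Kt)^{-\infty})$. Hence
\begin{gather*}
\|[\Gamma^{(k)},\wt V]\wt u\|\le CK^{-3}t^{-2}\|(1-\Gamma^{(k+1)})\wt u\|+O((Kt)^{-\infty}),\\
\|(1-\Gamma^{(k)})\wt u(t)\|\le\|(1-\Gamma^{(k)})\wt u(t_1)\|+\int_{t_1}^\infty\|[\Gamma^{(k)},\wt V]\wt u\|\,\rd s .
\end{gather*}
Iterating, we bound $\int\|[\Gamma,\wt V]\wt u\|\rd t$ by a multiple of the two tails plus $CK^{-3n}$.
\end{proof}

\begin{lemma}\label{prof}
Let $K=\eps\lambda$ and $t_1\in[t_-,t_0]$. Then $\lambda^2\cD h_K(t_1)$ has, at time $t_1$, the profile $\mu=\sum_{s\in\cR\cap\cF}\sum_j\mu_{sj}$. Here $\mu_{sj}$ is the image of the measure
\[
Z^2\,n_j(s)\,\varpi_s(\xi)\,|\xi|^{-4}\,\rd\omega,\qquad\xi=\xi_s(\omega),
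\]
under the map $\omega\mapsto(-2s\pi_j^T\xi,\pi_j^T\xi)$. The weight satisfies $0\le\varpi_s\le1$, vanishes for $|\xi|\le\kappa\eps$, and equals $1$ for $|\xi|\ge2\eps$.
\end{lemma}

\begin{proof}
Surround each of the finitely many $s\in\cR\cap\cF$ by an interval $J=[s-\tau,s+\tau]$. For small $\tau$ these are disjoint, lie in $(0,t_-)$, and $e\cdot g'\ge|g'(s)|/2$ on $J$, where $e=g'(s)/|g'(s)|$. By (\ref{away}), the rest of $\cF$ contributes $O(\lambda^{-9/4})$ for fixed $\tau$. We consider one $s$ and one $j$.

\medskip
{\it A trace estimate along the fast path.} If $v$ has momenta at most $L$, we claim that
\begin{equation}\label{fast}
\sup_y\int_J\|v(t)\|^2_{L^2(x_j=a(t)+y)}\,\rd t\le CL^2\lambda^{-1}\|\one_Jv\|_X^2 .
\end{equation}
For $L\ge c\lambda$ this follows from (\ref{bern}). For $L\le c\lambda$, with $c$ small, it suffices by the definition of $X$ to treat $v=e^{-itp^2}\phi$. Regard $v$ as a function of $r=e\cdot x_j$ with values in $L^2(\bR^{d-1})$. Set $\Lambda^2=\sup_{r'}\int_J\|v(t,e\cdot a(t)+r')\|^2\rd t$. We have
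\[
\frac{\rd}{\rd t}\int_{e\cdot a(t)+r'}^\infty\|v\|^2\rd r=\Big(-e\cdot a'\,\|v\|^2+2\operatorname{Im}\langle v,\partial_rv\rangle\Big)\Big|_{r=e\cdot a(t)+r'} .
\]
Now $\partial_rv$ is the convolution of $v$ with a kernel of $L^1$-norm $CL$. Integrating over $J$ gives $\frac12\lambda|g'(s)|\Lambda^2\le\|\phi\|^2+CL\Lambda^2$, so $\Lambda^2\le C\lambda^{-1}\|\phi\|^2$. Bernstein's inequality in the two other components of $x_j$ proves (\ref{fast}). By Fubini's theorem,
\begin{equation}\label{fast2}
\|\one_J(|y_j|+K^{-1})V_j^>v\|_2\le C\lambda^{-2}L\,\|\one_Jv\|_X .
\end{equation}

\medskip
{\it Reduction to a Born term.} First, $u(s)\to u_*(s)$ as $\lambda\to\infty$; compare \cite{FKS2}. Indeed,
\[
\|u(s)-u_*(s)\|\le Z\sum_i\int_I\one(g(t)\ne0)\,\big\||x_i-\lambda g(t)|^{-1}u_*(t)\big\|\,\rd t,
\]
which tends to $0$ by dominated convergence, since $u_*$ is bounded in $H^1$.

Fix a large $L$. Then $\phi=\Theta_L(s)u_*(s)$ is a Schwartz function with momenta at most $2L$. We make the following replacements in the contribution of $J$ and $j$ to $\lambda^2\cD h_K(t_1)$.
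\begin{itemize}
\item Replace $v_{K'}$ by $v_L$. By (\ref{fast2}), (\ref{ap1}) and telescoping, the error is at most $CL^{-1/4}$.
\item Replace $v_L(t)$ by $e^{-i(t-s)p^2}\phi$. By (\ref{fast2}) and (\ref{mink}), the error is at most $CL\tau^{1/2}+o(1)$.
\item Write $U(t_1,t)=U(t_1,s)U(s,t)$ and replace $U(s,t)$ by $e^{i(t-s)p^2}$. By (\ref{mink}), the two propagators, applied to a unit vector at time $s$, differ by $C\tau^{1/2}$ in $X$ on $J$. By duality and (\ref{fast2}), the error is at most $CL\tau^{1/2}$.
\end{itemize}
We are left with $\lambda^2U(t_1,s)(1-\Theta_K(s))$ applied to
\[
\int_J\sigma(t)\,e^{i(t-s)p_j^2}\,V_j^>(t)\,e^{-i(t-s)p_j^2}\phi\;\rd t .
\]
Write $\phi(y)\in L^2(\bR^{d-3})$ for the restriction of $\phi$ to $x_j=y$. At $x_j=a(t)+y$, the function $e^{-i(t-s)p_j^2}\phi$ differs from $\phi(a(t))$ by at most $C(|y|+|t-s|)\langle y\rangle^2\langle a(t)\rangle^{-2}$. Since $|a(t)|\ge c\lambda|t-s|$ on $J$, (\ref{dual}) shows that the integral equals $b+O(\lambda^{-3})$, where
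\[
b=\int_J\sigma(t)\,e^{i(t-s)p_j^2}\,V_j^>(t)\,\phi(a(t))\,\rd t .
\]

\medskip
{\it The profile of $\lambda^2b$.} We have
\begin{equation}\label{loc}
\|b\|+\|xb\|+\sum_{i\ne j}\|p_ib\|\le C\lambda^{-2}.
\end{equation}
This follows from (\ref{dual}). The variables $x_i,p_i$ with $i\neq j$ act only on $\phi$. Commuting $x_j$ through the propagator produces $y_j+a(t)-2(t-s)p_j$. We then use that $|y|\langle y\rangle V_j^>$ and $|y|\nabla V_j^>$ have $L^2(\bR^3)$-norms $O(K^{-3/2})$ and $O(K^{-1/2})$, while $\langle a\rangle\|\phi(a)\|$ and $|t-s|\|\phi(a)\|$ have $L^2(J)$-norms $O(\lambda^{-1/2})$ and $O(\lambda^{-3/2})$.

By (\ref{op}) and (\ref{loc}), $\vt_\lambda(s)b=\gamma(p_j/\lambda)b+o(\lambda^{-2})$, where $\gamma(\xi)=\vt(-2s\pi_j^T\xi,\pi_j^T\xi)$. The Fourier transform of $b$ in $x_j$ is
\[
-(2\pi)^{3/2}Z\,\frac{1-\chi(k/\kappa K)}{2\pi^2k^2}\int_J\sigma(t)\,e^{i(t-s)k^2-ik\cdot a(t)}\phi(a(t))\,\rd t .
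\]
Put ${\cal A}(\xi)=|\gamma(\xi)|^2(1-\chi(\xi/\kappa\eps))^2|\xi|^{-4}$. Substituting $k=\lambda\xi$, $t=s+r/\lambda$ and $t'=t-\varsigma/\lambda^2$, we find
\[
\lambda^4\|\gamma(p_j/\lambda)b\|^2=\frac{2Z^2}\pi\iint_{t,t'\in J}\rd r\,\rd\varsigma\;\sigma(t)\sigma(t')\,\langle\phi(a(t')),\phi(a(t))\rangle\int\rd\xi\,{\cal A}(\xi)\,e^{i\varsigma\xi^2-i\lambda^2\xi\cdot(g(t)-g(t'))}.
\]
Both ${\cal A}$ and its Fourier transform are integrable. By the dispersive estimate, the $\xi$-integral is at most $C\langle\varsigma\rangle^{-3/2}$. The scalar product is at most $C\langle r\rangle^{-2}$, and $\sigma$ is continuous and independent of $\lambda$. By dominated convergence, the limit is
\begin{multline*}
\frac{2Z^2}{\pi}\,\sigma(s)^2\int\|\phi(rg'(s))\|^2\rd r\;\cdot\;2\pi\int{\cal A}(\xi)\,\delta\big(\xi^2-\xi\cdot g'(s)\big)\,\rd\xi\\
=Z^2\sigma(s)^2\int\|\phi(re)\|^2\rd r\int_{S^2}{\cal A}(\xi_s(\omega))\,\rd\omega .
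\end{multline*}
Taking the factor $1-\Theta_K(s)$ into account, we obtain the measure $\mu_{sj}$ with $\int\|\phi(re)\|^2\rd r$ in place of $n_j(s)$, and with
\[
\varpi_s(\xi)=\sigma(s)^2\big(1-\chi(\xi/\kappa\eps)\big)^2\big(1-\chi(\xi/\eps)\chi(2s\xi/\eps)\big)^2 .
\]
If $|\xi_s(\omega)|\ge2\eps$, then $|g'(s)|\ge2\eps$, and all three factors equal $1$.

The measures belonging to different pairs $(s,j)$ have disjoint compact supports, so they add. We now let $\tau\to0$ and then $L\to\infty$. By (\ref{ap1}), $\phi\to u_*(s)$ in $H^{5/4}$. The trace on a subspace of codimension two is continuous on $H^{5/4}$, so $\int\|\phi(re)\|^2\rd r\to n_j(s)$.
\end{proof}

\subsection{Smooth pulses and bound states}

The states in Theorem \ref{main}(d) are not eigenfunctions. The cusp of an eigenfunction follows a smoothly accelerated nucleus, and its large momenta are never released. For hydrogen this has the following consequence.

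\begin{theorem}\label{smooth}
Let $N=1$ and let $\psi$ be a normalized eigenfunction of $p^2-Z/|x|$. Assume that $f\in C^\infty(\bR)$, that $F(1)\ne0$, and that $G(s)\ne0$ for all $s>0$. Then, for fixed $\delta,\theta$ and every $n$,
\[
\sup_{t\ge T}P_\lambda(t)=O(\lambda^{-n}).
\]
\end{theorem}

\begin{proof}
We take $t_0=T$. Let $\Psi(t,x)=u(t,x+a(t))$. It solves $i\partial_t\Psi=(p^2-2A\cdot p-Z/|x|)\Psi$. Consider the statement
\[
(S_\gamma)\qquad\|\one_{[s,T]}w_{\eps\lambda}\|_X=O(\lambda^{-\gamma})\quad\text{for all }\eps>0\text{ and }0<s<T .
\]
It holds for $\gamma=0$. We show that $(S_\gamma)$ implies $(S_{\gamma+3/4})$.

Given $\eps$ and $s$, take $\eta$ much smaller than $\eps$ and put $R=\eta\lambda$. Let $s_0\le s$ be as in Lemma \ref{start} below, and fix $0\ne\zeta\in C_0^\infty(0,s_0)$. Let $\Pi=\one(|p|>4C_4R)$ and $\Pi'=\one(|i\partial_t|\le(C_4R)^2)$. We apply $p^{-2}\Pi\Pi'$ to the identity
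\[
p^2\zeta\Psi=i\partial_t(\zeta\Psi)+2A\cdot p\,\zeta\Psi-i\zeta'\Psi+\zeta Z|x|^{-1}\Psi .
\]
Since $|A|\le R$ on $\supp\zeta$ and $C_4\ge2$, the first two terms on the right contribute at most $\frac12\|\Pi\zeta\Psi\|_2$. By Lemma \ref{start}, $(1-\Pi')\zeta\Psi$ is negligible. Translating back to $u$, we get
\[
\|\zeta\Pi u\|_2\le C\lambda^{-2}\big(\|\zeta'\Pi u\|_2+\|\zeta\Pi Vu\|_2\big)+O(\lambda^{-\infty}).
\]
Using the splittings at scale $R$, we have $\Pi u=\Pi w_R$ and $\Pi Vu=\Pi V^>v_{R'}+\Pi Vw_{R'}$. By $(S_\gamma)$ and (\ref{away}), the bracket is $O(\lambda^{-\gamma})$.

Hence there is a time $s'\in\supp\zeta$ with $\|\Pi u(s')\|=O(\lambda^{-\gamma-2})$. By Lemma \ref{start}, $u(s')$ is negligible outside $|x|\le(C_4+1)R$. Since $\eta$ is much smaller than $\eps$, the symbol calculus gives $\|w_K(s')\|=O(\lambda^{-\gamma-2})$ for $K=\eps\lambda$. We now solve (\ref{weq}) starting from time $s'$. On $[\min\supp\zeta,T]$ the function $|g|$ is bounded below, so (\ref{away}) applies. With (\ref{source}), (\ref{c1}) and $(S_\gamma)$, we find
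\[
\|\one_{[s',T]}w_K\|_X\le C\lambda^{-\gamma-2}+CK^{1/4}\lambda^{-1-\gamma}.
\]
This proves $(S_{\gamma+3/4})$.

Thus $w_K(T)$ is negligible for every $\eps>0$. We choose $\eps$ small, depending on $n$ and $\theta$, and apply Lemma \ref{long}, with $W_0=0$ and $t_1=T$, to $v_K(T)$. The theorem follows as in (\ref{red}).
\end{proof}

\begin{lemma}\label{start}
Under the assumptions of Theorem \ref{smooth} there is $C_4\ge2$ with the following property. Let $\eta>0$ and $R=\eta\lambda$. For all sufficiently small $s_0$, depending on $\eta$ but not on $\lambda$, we have $|A|\le R$ on $[0,s_0]$, and for $\zeta\in C_0^\infty(0,s_0)$,
\[
\sup_{0\le t\le s_0}\|\one(|x|>C_4R)\Psi(t)\|+\big\|\one\big(|i\partial_t|>(C_4R)^2\big)\zeta\Psi\big\|_{L^2(\bR;L^2)}=O(\lambda^{-\infty}).
\]
\end{lemma}

\begin{proof}
Since $f(0)=0$, we can take $s_0\le1/2$ so small that $|A|+|A'|\le R/2$ on $[0,2s_0]$. Let $m=\lceil\log^2\lambda\rceil$ and $\ell=\lambda^{-1/4}$. Let $\rho$ be a smooth probability density on $[0,\ell]$ with $\|\rho^{(k)}\|_{L^1}\le(4m/\ell)^k$ for $k\le m$. It is obtained by convolving $m$ normalized indicator functions with a bump function.

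Fix $M\geq1$ and replace $A$ by $A-(\delta_0-\rho)^{*M}*A$, where $\delta_0$ is the Dirac mass. This changes $A$ and $A'$ by $O(\lambda\ell^M)$. It changes $\Psi$ by the same amount, because $\|p\Psi\|\le C$ by Lemma \ref{apriori}. As $M$ is arbitrary, it suffices to treat the new potential. It vanishes for $t\le0$, and for large $\lambda$ it satisfies, on $[0,2s_0]$,
\[
|A|\le R,\qquad|A^{(k)}|\le R\lambda^{(k-1)/2}\quad(1\le k\le m).
\]

Let $H=p^2-2A\cdot p-Z/|x|$ and $\Psi_n=(i\partial_t)^n\Psi$. Then
\[
\Psi_{n+1}=H\Psi_n+h_n,\qquad h_n=-2\sum_{k=1}^n\binom nki^kA^{(k)}\cdot p\,\Psi_{n-k}.
\]
With $\varrho=\langle x/R\rangle$, we define
\[
\cN(t)=\max_{j+2n\le2m}R^{-2n}\|\varrho^j\Psi_n\|,\qquad\cM(t)=\max_{j+2n\le2m-1}R^{-2n-1}\|\varrho^jp\Psi_n\| .
\]
These quantities are finite. Indeed, $\Psi$ is stationary for $t\le0$ and the propagator preserves $H^1$ and $H^2$, so difference quotients and induction show that $\Psi$ is smooth in $t$ with values in $H^2$. The weights are then added inductively, by running the estimates below with truncated weights.

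In what follows, $C$ is independent of $\eta$, $m$ and $M$, and $\lambda$ is large. Summing a geometric series with ratio $m\lambda^{1/2}R^{-2}$ gives
\[
\|\varrho^jh_n\|\le4mR^{2n}\cM\qquad\text{for }j+2n\le2m .
\]
For $j+2n\le2m-1$, we pair the equation for $\Psi_n$ with $\varrho^{2j}\Psi_n$. Using $|\nabla\varrho|\le1/R$ and Hardy's inequality, we get
\[
\|\varrho^jp\Psi_n\|^2\le C\|\varrho^{j+1}\Psi_n\|\,\|\varrho^{(j-1)_+}\Psi_{n+1}\|+C\|\varrho^j\Psi_n\|\,\|\varrho^jh_n\|+CR^2\|\varrho^j\Psi_n\|^2 .
\]
If $j=0$, then $2n+2\le2m$ by parity, so all norms on the right are controlled. Thus $\cM^2\le C\cN^2+CmR^{-2}\cN\cM$, and $\cM\le C\cN$. For $j+2n\le2m$, it follows that
\[
\frac{\rd}{\rd t}\|\varrho^j\Psi_n\|^2\le\|\varrho^j\Psi_n\|\Big(\frac{4j}R\|\varrho^{j-1}(p-A)\Psi_n\|+2\|\varrho^jh_n\|\Big)\le CmR^{4n}\cN^2 .
\]
For $t\le0$ we have $\cN\le2$, since $\psi$ is an exponentially decaying eigenfunction. Gronwall's lemma gives $\cN(t)\le2e^{Cm}$ for $t\le2s_0$.

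The case $j=2m$ and Chebyshev's inequality yield $\|\one(|x|>C_4R)\Psi\|\le2e^{-m}$, if $C_4$ is large. This is $O(\lambda^{-\infty})$. Next, $\wt\zeta=\rho*\one_{[-\ell,s_0]}$ equals $1$ on $[0,s_0]$. By Leibniz's rule, $\partial_t^m(\wt\zeta\Psi)$ has norm at most $(CR^2)^m$ in $L^2(\bR;L^2)$. So the part of $\wt\zeta\Psi$ with time frequencies above $eCR^2$ has norm at most $e^{-m}$. Multiplication by the fixed smooth function $\zeta$ at most doubles this frequency bound, up to a negligible error. Enlarging $C_4$ completes the proof.
\end{proof}

\end{document}
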